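\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{introquestion}{Question}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Cop}{\mathcal{C}^{\mathrm{op}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SW}{\mathscr{S}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\y}{\mathbf{y}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
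\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Sharp homology representation theorems for diagram spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 55N91; Secondary: 55P42, 18G80, 03E75}
\keywords{spaces over a category, representation theorems, pure global dimension, equivariant homology theories}

\begin{abstract}
We determine exactly how far the countability hypothesis in Lackmann's homology representation theorem can be relaxed for groups, for posets and for a large class of EI categories. For instance, all proper $G$-homology theories come from spectra over the orbit category if and only if $|G|\le\aleph_1$, and all their morphisms do if and only if $G$ is countable. We use this to construct an equivariant homology theory which does not come from a groupoid spectrum.
\end{abstract}

\maketitle

\section{Introduction}

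Fix a small category $\C$. Following Davis and L\"uck \cite{DL}, a $\Cop$-spectrum $E$ gives rise to a homology theory on pointed $\C$-spaces,
\[h^\C_\ast(X;E)=\pi_\ast(E\wedge^L_\C\Sigma^\infty X)\,.\]
The case of greatest interest is $\C=\Or(G,\F)^{\op}$ for a discrete group $G$ and a family $\F$ of subgroups. Here $\C$-homology theories are the $G$-homology theories on $G$-CW-complexes with isotropy in $\F$. One would like to know that the construction misses nothing, in the following sense:
\begin{itemize}
\item[(Ob)] Every $\C$-homology theory is isomorphic to some $h^\C_\ast(-;E)$.
\item[(Mor)] Every morphism of homology theories $h^\C_\ast(-;E)\to h^\C_\ast(-;E')$ is induced by a morphism $E\to E'$ in the derived category of $\Cop$-spectra.
\end{itemize}
Lackmann \cite[Thm.~A]{La} proved both statements for countable $\C$, extending the theorem of Adams \cite{Ad71} for $\C=\ast$. Our first result, proved as Corollary~\ref{cor:groups}, finds the exact range of validity for groups.

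\begin{theoA}\label{A}
Let $G$ be any discrete group and $\F$ a family with $|\F|\le\max(|G|,\aleph_0)$, for instance the family of trivial, of finite or of virtually cyclic subgroups. For $\C=\Or(G,\F)^{\op}$,
\[\mathrm{(Ob)}\iff |G|\le\aleph_1\,,\qquad\qquad\mathrm{(Mor)}\iff |G|\le\aleph_0\,.\]
\end{theoA}

No set-theoretic hypothesis is involved. The implications from right to left are consequences of known results, recalled below. The new point is that the converses hold for every group.

For general categories, cardinality is the wrong invariant. Put $\D=\Cop$. A sequence $(p_\alpha)$ in a preordered set is \emph{bad} if $p_\alpha\not\le p_\beta$ whenever $\alpha<\beta$. Let $\K$ be a connected finitely presented category, and fix objects $k\in\K$ and $c\in\D$. We preorder the functors $u\colon\K\to\D$ with $u(k)=c$ by putting $u\le v$ if there is a natural transformation $u\to v$ which is the identity at $k$. We call $\D$ \emph{$\aleph_n$-narrow} if none of these preordered sets contains a bad sequence of length $\omega_{n+1}$. The following is Theorem~\ref{thm:suff}.

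\begin{theoA}\label{B}
If $\Cop$ is $\aleph_1$-narrow, then \textup{(Ob)} holds. If $\Cop$ is $\aleph_0$-narrow, then \textup{(Ob)} and \textup{(Mor)} hold.
\end{theoA}

Countable categories are $\aleph_0$-narrow, so this contains Lackmann's theorem. It also covers connected categories of arbitrary size, such as $\C=\lambda^{\op}$ for any ordinal $\lambda$. In the other direction we have the following bounds, proved as Theorem~\ref{thm:nec}. Preorder the objects of $\D$ by putting $d\le d'$ if there is a morphism $d\to d'$.

\begin{theoA}\label{C}
Let $\C$ be arbitrary. Suppose that $n=0$ and \textup{(Mor)} holds, or that $n=1$ and \textup{(Ob)} holds. Then:
\begin{itemize}
\item[(i)] $|\Aut(c)|\le\aleph_n$ for every object $c$.
\item[(ii)] $|\D(c,d)|\le\aleph_n$ whenever $\End(c)$ and $\End(d)$ are groups.
\item[(iii)] No finite power of the preordered set of objects of a connected component of $\D$ contains a bad sequence of length $\omega_{n+1}$.
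\end{itemize}
\end{theoA}

It follows that narrowness is necessary as well as sufficient for all posets, and for all EI categories whose isomorphism classes form a countable union of antichains, cf.\ Corollary~\ref{cor:exact}. For the family of all subgroups of $\mathbb Q$, or of the free group of rank two, (Ob) turns out to be equivalent to the continuum hypothesis.

Statements like (Ob) and (Mor) have been studied in compactly generated triangulated categories. They are governed by the pure global dimension, the supremum of the projective dimensions of the cohomological functors on compact objects. Neeman \cite{Ne} showed that the two statements together hold exactly when it is at most $1$, and Beligiannis \cite{Be} that objects are representable when it is at most $2$. With the classical cardinality bounds \cite{Os68,Si} and Lackmann's duality, this gives (Ob) for categories with at most $\aleph_1$ morphisms. Christensen, Keller and Neeman \cite{CKN} found the first non-representable functors, in derived categories of algebras over large fields, and showed that the bound of Beligiannis is optimal for hereditary rings. Muro and Ravent\'os \cite{MR} developed an obstruction theory, building on \cite{BKS}, and pointed out that representability of objects for $\mathbb C\langle x,y\rangle$ is equivalent to the continuum hypothesis. Bird \cite{Bi} recently obtained lower bounds for the pure global dimension by transfer along definable functors.

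A lower bound for the dimension is not enough to disprove (Ob). We show that it is enough if it is witnessed by a functor which vanishes on the generating cells. As in \cite{CKN}, the non-representable theory is then an extension. To find such witnesses, we use indecomposable elements of the stable stems to encode representations with infinitely many distinguished subrepresentations. Representability then forces an interpolation property for systems of linear equations. The closure argument which proves it goes back to Osofsky \cite{Os74}. Lower bounds of a similar flavour, for the cohomological dimension of locally finite groups, are in \cite{Ho,DKLT}.

Our last result, Theorem~\ref{thm:equiv}, concerns equivariant homology theories in the sense of \cite[Sec.~6]{LR}, \cite[Sec.~1]{BEL}. It gives a negative answer to \cite[Question~1]{La}, which asks whether all of them come from diagram spectra.

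\begin{theoA}\label{D}
There are an equivariant homology theory $\mathcal H^?_\ast$ and a group $G$ of cardinality $\aleph_2$ such that $\mathcal H^G_\ast$ is not represented by any $\Or(G)$-spectrum. In particular, $\mathcal H^?_\ast$ does not come from a spectrum over groupoids.
\end{theoA}

\subsection*{Further directions}
For arbitrary categories, a gap remains between Theorems~\ref{B} and~\ref{C}. We have not closed it for all orbit categories with $|\F|>\max(|G|,\aleph_0)$ either.

\begin{introquestion}
Does (Mor) for the family of all subgroups force $G$ to have only countably many subgroups?
\end{introquestion}

The example in Theorem~\ref{D} uses infinite isotropy groups, which leaves the following open.

\begin{introquestion}
Does every \emph{proper} equivariant homology theory come from a spectrum over groupoids?
\end{introquestion}

\subsection*{Organisation of the paper}
\begin{itemize}
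\item Section~\ref{sec:flat} translates the problem into homological algebra and sets up the obstructions.
\item Section~\ref{sec:narrow} proves Theorem~\ref{B}.
\item Section~\ref{sec:nec} establishes the interpolation property and deduces Theorem~\ref{C}.
\item Section~\ref{sec:appl} treats groups, posets and EI categories, and proves Theorems~\ref{A} and~\ref{D}.
\end{itemize}

\section{Homology theories and flat modules}\label{sec:flat}

Subsection~\ref{sec:recap} collects known material. Subsection~\ref{sec:obstr} shows that (Ob) and (Mor) force certain $\Ext$ groups to vanish. Throughout the paper, $\D=\Cop$ and $n\in\{0,1\}$.

\subsection{Recapitulations}\label{sec:recap}

We work in the derived category of $\D$-spectra and denote its morphism groups by $[-,-]$. It is compactly generated by the objects $P_d=\Sigma^\infty\D(d,-)_+$, and $[\Sigma^qP_d,E]=\pi_qE(d)$. Let $\SW=\SW_\D$ be the triangulated subcategory generated by the $P_d$, that is, the category of finite $\D$-CW-spectra. A \emph{module} is an additive functor $\SW^{\op}\to\mathrm{Ab}$. Every $\D$-spectrum $E$ gives a module $\y E=[-,E]$. We use three standard facts; for the first two see \cite[Sec.~1,~2]{Kr}.
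\begin{itemize}
\item[(F1)] A module is flat if and only if it is a cohomological functor, if and only if it is a directed colimit of modules $\y X$ with $X\in\SW$. The same holds for covariant functors.
\item[(F2)] Free modules are of the form $\y P$ with $P$ a coproduct of objects of $\SW$, and then $[P,E]\cong\Hom(\y P,\y E)$ for all $E$. Injective modules are of the form $\y I$ with $[E,I]\cong\Hom(\y E,\y I)$ for all $E$. In particular, they are flat.
\item[(F3)] If $(X_\lambda)$ is a directed system in $\SW$, then the bar complex, which is $\bigoplus_{\lambda_0\le\dots\le\lambda_q}\y X_{\lambda_0}$ in degree $q$, is a free resolution of $F=\colim\y X_\lambda$. Hence $\Ext^q(F,N)=\lim^qN(X_\lambda)$.
\end{itemize}

\begin{lemma}[Lackmann]\label{lem:dict}
The category of $\C$-homology theories is equivalent to the category of flat modules. The theory $h^\C_\ast(-;E)$ corresponds to $\y E$, naturally in $E$.
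\end{lemma}

\begin{proof}
By \cite[Sec.~5.1]{La}, restriction to finite $\C$-CW-complexes is a fully faithful functor from homology theories to homological functors on finite $\C$-spectra. External duality \cite[Sec.~4.2]{La} identifies the category of finite $\C$-spectra with $\SW^{\op}$, and the restriction of $h^\C_\ast(-;E)$ with $\y E$. Countability is not assumed in these results. A flat module $\colim\y X_\lambda$ is the restriction of the homology theory $\colim h^\C_\ast(-;X_\lambda)$.
\end{proof}

\begin{lemma}[Neeman, Beligiannis]\label{lem:NB}
If all flat modules have projective dimension at most $2$, then \textup{(Ob)} holds. If they have projective dimension at most $1$, then \textup{(Mor)} holds as well.
\end{lemma}

\begin{proof}
Take a free resolution $0\to\y P^2\to\y P^1\to\y P^0\to F\to0$. If $Z$ is the cone of $P^2\to P^1$, then $\y Z$ is the cokernel of $\y P^2\to\y P^1$. The map $P^1\to P^0$ extends to $Z\to P^0$, and the cone $E$ of this extension has $\y E\cong F$.

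If $\y E$ has a free resolution $0\to\y P^1\to\y P^0\to\y E\to0$, then $E$ is the cone of $P^1\to P^0$. A map $\y E\to\y E'$ gives a map $P^0\to E'$ vanishing on $P^1$. Any extension of it to $E$ induces the given map.
\end{proof}

\subsection{Obstructions}\label{sec:obstr}

Call a module \emph{negligible} if it vanishes on all $\Sigma^qP_d$. Negligible modules are closed under submodules, quotients and sums. We will only need the following weakening of (Ob):
\begin{itemize}
\item[(Ob$'$)] Every $\C$-homology theory is a retract of some $h^\C_\ast(-;E)$.
\end{itemize}

\begin{prop}\label{prop:obstr}
\textup{(a)} If \textup{(Mor)} holds, then $\Ext^2(\y E,N)=0$ for all $E$ and all modules $N$.

\textup{(b)} If \textup{(Ob$'$)} holds, then $\Ext^3(F,N)=0$ for all flat $F$ and all negligible $N$.
\end{prop}

\begin{proof}
In both parts we consider a map of injective modules. By (F2) it is of the form $\y f$, with a distinguished triangle
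\begin{equation}\label{eq:triangle}
I_0\xrightarrow{\,f\,}I_1\longrightarrow Y\xrightarrow{\,g\,}\Sigma I_0\,.
\end{equation}
Its cokernel $Q$ is then the submodule $\ker(\y g)$ of $\y Y$.

(a) This is in \cite{Ne}, but the proof is short. Let $\y f$ be the start of an injective resolution of $N$. We must lift every map $\y E\to Q$ to $\y I_1$. By (Mor), the map is induced by some $e\colon E\to Y$. As $\y(ge)=0$, we have $ge=0$ by (F2). So $e$ factors through $I_1$.

(b) Write $T^\vee=\Hom(T,\mathbb Q/\mathbb Z)$, and call a module \emph{dual} if it is $T^\vee$ for a covariant additive functor $T$ on $\SW$. For $F$ flat and $q>0$ we have $\Ext^q(F,T^\vee)=\mathrm{Tor}_q(F,T)^\vee=0$. Put $J_0=N^{\vee\vee}$ and $J_1=(J_0/N)^{\vee\vee}$. We obtain an exact sequence of negligible modules
\[0\longrightarrow N\longrightarrow J_0\longrightarrow J_1\longrightarrow Q\longrightarrow0\,,\]
and $\Ext^3(F,N)\cong\Ext^1(F,Q)$.

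We claim that $Q$ is the cokernel of a map of injective modules. Every covariant $T$ embeds in a product $U$ of functors $(\y X)^\vee$. The functor $U$ is homological, hence flat, so $U^\vee$ is injective. Thus every dual module $T^\vee$ is the quotient of an injective module $U^\vee$ by a dual module $(U/T)^\vee$. Write $J_1=A/R$ with $A$ injective and $R$ dual, and choose surjections $A'\to R$ and $A''\to J_0$ from injective modules. Since $A''$ is flat, $\Ext^1(A'',R)=0$, and $A''\to J_1$ lifts to $A$. The cokernel of $A'\oplus A''\to A$ is $Q$, as claimed. Form the triangle~\eqref{eq:triangle} for this map.

Let $0\to Q\to W\to F\to0$ be an extension, and let $H$ be the pushout of $W\leftarrow Q\to\y Y$. It contains $W$ and $\y Y$, and it is flat because $H/\y Y\cong F$. Define $\rho\colon H\to\y\Sigma I_0$ to be $0$ on $W$ and $\y g$ on $\y Y$. By (Ob$'$) there are maps $i\colon H\to\y E$ and $r\colon\y E\to H$ with $ri=\mathrm{id}$. By (F2), $\rho r$ is induced by a map $E\to\Sigma I_0$ whose composite with $\Sigma f$ is zero. This map factors as $ge$ with $e\colon E\to Y$. Hence $s=\y e\circ i\colon H\to\y Y$ satisfies $\y g\circ s=\rho$.

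The restriction $\varphi$ of $s$ to $\y Y$ satisfies $\y g\circ\varphi=\y g$. As $Q$ is negligible, $\y g$ is injective on every $\Sigma^qP_d$, so $\varphi$ is the identity there. By the five lemma, $\varphi$ is an automorphism. Now $s'=\varphi^{-1}s$ is the identity on $\y Y$, and $\y g\circ s'=\rho$. Therefore $s'$ maps $W$ into $\ker(\y g)=Q$ and splits the extension.
\end{proof}

\section{The representation theorem for narrow categories}\label{sec:narrow}

We show in Subsection~\ref{sec:noeth} that narrowness implies a chain condition on modules. Subsection~\ref{sec:dim} turns this into a bound for the projective dimension of flat modules.

\subsection{A chain condition}\label{sec:noeth}

We begin with two sources of narrow categories.

\begin{lemma}\label{lem:examples}
The category $\D$ is $\aleph_n$-narrow in each of the following cases.

\textup{(a)} Every component of $\D$ is equivalent to a category with at most $\aleph_n$ morphisms.

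\textup{(b)} $\D$ is a poset, and no finite power of a component contains a bad sequence of length $\omega_{n+1}$.
\end{lemma}

\begin{proof}
In (a), there are at most $\aleph_n$ functors $u\colon\K\to\D$ with $u(k)=c$, up to isomorphisms which are the identity at $k$. In (b), these functors form a subposet of a finite power of the component of $c$.
\end{proof}

For a functor $u\colon\K\to\D$, the derived left Kan extension $u_!$ is exact and sends $P_k$ to $P_{u(k)}$. A natural transformation $\eta\colon u\to v$ induces one $v_!\to u_!$, which on $P_k$ is the map induced by $\eta_k$.

\begin{lemma}\label{lem:descent}
For every $f\colon Y\to P_c$ in $\SW_\D$ there are a connected finitely presented category $\K$, a morphism $f'\colon Y'\to P_k$ in $\SW_\K$ and a functor $u\colon\K\to\D$ with $u(k)=c$, such that $f$ and $u_!f'$ generate the same submodule of $\y P_c$. Up to isomorphism, there are only countably many triples $(\K,k,f')$.
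\end{lemma}

\begin{proof}
Over any category $\K$ we have
\[[\Sigma^qP_a,P_b]=\pi_q\sph\otimes\mathbb Z[\K(b,a)]\,.\]
Write $\D$ as a filtered colimit of finitely presented categories $\K_i$. By the formula and the five lemma, $\colim\SW_{\K_i}\to\SW_\D$ is fully faithful. By induction on the number of cells, it is essentially surjective. So $f$ comes from a morphism $f'\colon Y'\to P_k$ over some $\K_i$. The object $Y'$ splits according to the components of $\K_i$, and $f'$ vanishes on the summands away from the component of $k$. We may therefore pass to that component.

There are countably many finitely presented categories up to isomorphism. For each of them, the same formula and the same inductions show that $\SW_\K$ has countable morphism sets and countably many isomorphism classes.
\end{proof}

\begin{prop}\label{prop:noeth}
Suppose that $\D$ is $\aleph_n$-narrow. Then every submodule of an $\aleph_n$-generated module is $\aleph_n$-generated.
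\end{prop}

\begin{proof}
The class of modules all of whose submodules are $\aleph_n$-generated is closed under submodules, quotients, extensions, shifts and sums of $\aleph_n$ members. It thus suffices to show that it contains each $\y P_c$.

Otherwise there are morphisms $f_\alpha\colon Y_\alpha\to P_c$ in $\SW$, for $\alpha<\omega_{n+1}$, none of which lies in the submodule generated by the earlier ones. By Lemma~\ref{lem:descent}, after passing to a subsequence of the same length, we may assume that $f_\alpha=(u_\alpha)_!f'$ for a single triple $(\K,k,f')$. Narrowness gives $\alpha<\beta$ and a transformation $u_\alpha\to u_\beta$ which is the identity at $k$. The induced transformation $(u_\beta)_!\to(u_\alpha)_!$ is the identity on $P_k$. Hence $f_\beta$ factors through $f_\alpha$, a contradiction.
\end{proof}

\subsection{The dimension of flat modules}\label{sec:dim}

The passage from the chain condition to a dimension bound is a classical argument for rings, cf.\ \cite{Os68}. We give the version that we need.

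\begin{thm}\label{thm:suff}
If $\D$ is $\aleph_n$-narrow, then every flat module has projective dimension at most $n+1$. Consequently, \textup{(Ob)} holds, and for $n=0$ so does \textup{(Mor)}.
\end{thm}

\begin{proof}
We first show that any element of a flat module $F$ lies in an $\aleph_n$-generated flat submodule. Let $z\in F(X)$. By Proposition~\ref{prop:noeth}, the kernel of $z\colon\y X\to F$ is $\aleph_n$-generated. Taking finite sums of generators, we get a set $R_z$ of at most $\aleph_n$ maps $f\colon Y\to X$ with $zf=0$, such that every element of the kernel factors through one of them. For each $f\in R_z$, choose an extension $z_f\in F(Cf)$ of $z$ to the cone. Close the given element under the operations $z\mapsto z_f$ and $(z,z')\mapsto z\oplus z'\in F(X\oplus X')$. This yields a set $Z$ of at most $\aleph_n$ elements. The submodule $F'$ generated by $Z$ consists of the elements $zg$ with $z\in Z$.

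Suppose that $zgv=0$ for a morphism $v$ of $\SW$. Then $gv$ factors through some $f\in R_z$, so $g$ extends to a map $Cv\to Cf$. Pulling back $z_f$ gives an extension of $zg$ in $F'(Cv)$. Thus $F'$ is cohomological, hence flat.

A quotient of a cohomological functor by a cohomological subfunctor is cohomological. By transfinite induction, $F$ is therefore the union of a continuous well-ordered chain whose successive quotients are flat and $\aleph_n$-generated. They are $\aleph_n$-presented by Proposition~\ref{prop:noeth}. By Auslander's lemma \cite[Prop.~3]{Au}, it suffices to bound the projective dimension of these quotients.

So let $F=\colim\y X_\lambda$ be $\aleph_n$-presented. The colimits over directed subsets of cardinality at most $\aleph_n$ form an $\aleph_{n+1}$-directed system with colimit $F$. Hence $F$ is a retract of one of them. Over a directed set of cardinality at most $\aleph_n$, the functors $\lim^q$ vanish for $q>n+1$ by Goblot's theorem \cite{Go}. Now apply (F3) and Lemma~\ref{lem:NB}.
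\end{proof}

\section{Necessary conditions}\label{sec:nec}

Subsection~\ref{sec:marked} realises certain linear algebra data by $\D$-spectra. Subsection~\ref{sec:interp} combines this with Proposition~\ref{prop:obstr} to obtain the interpolation property. The three bounds of Theorem~\ref{C} are derived from it in Subsection~\ref{sec:bounds}.

\subsection{Marked representations}\label{sec:marked}

\begin{defi}
A \emph{marked representation} is a functor $M$ from $\D$ to $\Ft$-vector spaces together with subfunctors $M^0,M^1,M^2,\dots$, its \emph{marks}. Morphisms are natural transformations which preserve each mark.

A \emph{condition at $c$} consists of finitely many variables and finitely many relations. Each variable is attached to an object of $\D$, and a distinguished variable $x$ is attached to $c$. Each relation has the form $w=0$ or $w\in M^i$, where $w=\sum_jf_jv_j$ for variables $v_j$ and morphisms $f_j$ with a common target.
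\end{defi}

We denote a condition by $\Phi$, and write $\Phi(M)\subseteq M(c)$ for the subspace of those values of $x$ which extend to a solution in $M$. This is an additive functor of $M$ which commutes with filtered colimits. Conditions are the pp-formulas of the model theory of modules \cite{Pr}.

Let $(\Phi_\alpha)_{\alpha\in\Omega}$ be a family of conditions at $c$ which share the variable $x$ and no other. For $S\subseteq\Omega$, let $M_S$ be the marked representation presented by $x$ and the variables and relations of the $\Phi_\alpha$ with $\alpha\in S$. Put $\Phi_S(W)=\bigcap_{\alpha\in S}\Phi_\alpha(W)\subseteq W(c)$. Then $w\in\Phi_S(W)$ if and only if some morphism $M_S\to W$ sends $x$ to $w$. The letter $\lambda$ will denote finite subsets of $\Omega$, so that $M_S=\colim_{\lambda\subseteq S}M_\lambda$.

\begin{lemma}\label{lem:realise}
There are a $\D$-CW-spectrum $X$ which is a directed union of finite subcomplexes $X_\lambda$, and an additive functor $\tau$ from the full subcategory of $\SW$ on the $X_\lambda$ to marked representations, such that:

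\textup{(a)} $\tau$ sends the directed system $(X_\lambda)$ to the directed system $(M_\lambda)$.

\textup{(b)} $\tau$ kills every morphism which factors through a finite wedge of objects $\Sigma^qP_d$.
\end{lemma}

\begin{proof}
Let $\mathfrak m\subseteq\pi_\ast\sph$ be the ideal generated by $2$ and the elements of positive degree. By \cite[Thm.~1.2]{Ad66}, for every $i\ge0$ there is $\theta_i\in\pi_{8i+1}\sph$ with non-zero image in $\pi_{8i+1}KO=\mathbb Z/2$. Elements of positive degree are torsion, so they have non-zero image in $\pi_\ast KO$ only in degrees congruent to $1$ or $2$ modulo $8$. Hence $\mathfrak m^2$ maps to zero in degree $8i+1$, and $\theta_i\notin\mathfrak m^2$.

Take a wedge with one summand $P_d$ for each variable attached to $d$. Lift each term $w$ to an element $\tilde w$ of its $\pi_0$ which involves the same variables. Attach cells along
\begin{itemize}
\item $2v$ for every variable $v$,
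\item $\tilde w$ for every relation $w=0$,
\item $\theta_i\tilde w$ for every relation $w\in M^i$.
\end{itemize}
This defines $X$. Let $X_\lambda$ consist of the cells belonging to $x$ and to the conditions in $\lambda$. Then $X_\lambda$ is connective and $\pi_0X_\lambda=M_\lambda$. Define $\tau X_\lambda$ to be $\pi_0X_\lambda$ with the marks
\[(\tau X_\lambda)^i(d)=\{z\in\pi_0X_\lambda(d)\mid\theta_iz\in\mathfrak m^2\cdot\pi_0X_\lambda(d)\}\,.\]
This is clearly functorial and additive.

The $\pi_\ast\sph$-submodule of $\pi_\ast X_\lambda(d)$ generated by $\pi_0$ is the image of the homotopy of the initial wedge. By the long exact sequence, it equals
\[\bigl(\pi_\ast\sph\otimes M_\lambda(d)\bigr)\Big/\sum_j\theta_j\pi_\ast\sph\otimes M^j_\lambda(d)\,.\]
Its reduction modulo $\mathfrak m^2$ is, in degree $8i+1$, the quotient of $(\mathfrak m/\mathfrak m^2)_{8i+1}\otimes M_\lambda(d)$ by $\theta_i\otimes M^i_\lambda(d)$. As $\theta_i$ is non-zero in the $\Ft$-vector space $\mathfrak m/\mathfrak m^2$, we get $(\tau X_\lambda)^i=M^i_\lambda$. This proves (a).

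For (b), consider $X_\lambda\to\Sigma^qP_d\to X_\mu$. If $q<0$, the second map is zero. If $q\ge0$, the first map is zero on $\pi_0$, since $\pi_0X_\lambda$ is torsion and $\pi_0\Sigma^qP_d$ is torsion-free.
\end{proof}

\subsection{The interpolation property}\label{sec:interp}

Let $\cl$ be a function assigning a countable subset of $\Omega$ to each finite subset. Call $S\subseteq\Omega$ \emph{closed} if $\cl(\lambda)\subseteq S$ for all finite $\lambda\subseteq S$. Intersections and directed unions of closed sets are closed. Every $S$ is contained in a closed set of cardinality at most $\max(|S|,\aleph_0)$.

\begin{prop}\label{prop:interp}
Let $(\Phi_\alpha)_{\alpha\in\Omega}$ be conditions at $c$ which involve only the marks $M^0,\dots,M^m$, for some $m$.

\textup{(a)} If \textup{(Mor)} holds, there is a countable $C\subseteq\Omega$ with $x\in\Phi_\alpha(M_C)$ for all $\alpha\in\Omega$.

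\textup{(b)} If \textup{(Ob$'$)} holds, there is a function $\cl$ such that for all closed $A$ and $B$, and all finite $A_0\subseteq A$ and $B_0\subseteq B$,
\[x\in\Phi_{A_0}(M_{A\cap B})+\Phi_{B_0}(M_{A\cap B})\,.\]
\end{prop}

\begin{proof}
Let $e=1$ in case (a) and $e=2$ in case (b). We enlarge the family by the conditions $x\in M^i$, one for each integer $i>m$. For $S\subseteq\Omega$, let $S'$ be $S$ together with all these new indices. Then $M_{S'}$ differs from $M_S$ only in the marks of index greater than $m$, which the $\Phi_\alpha$ do not see. Apply Lemma~\ref{lem:realise} to the family indexed by $\Omega'$.

\emph{Step 1: a splitting.} The module $\y X=\colim\y X_\lambda$ is flat. By Proposition~\ref{prop:obstr}, $\Ext^{e+1}(\y X,N)=0$ for all negligible $N$. Let $\bar\y X_\lambda$ be the quotient of $\y X_\lambda$ by the morphisms which factor through finite wedges of objects $\Sigma^qP_d$. It is negligible, and $\Hom(\bar\y X_\lambda,N)=N(X_\lambda)$ for negligible $N$. So it is projective among negligible modules. By (F3), the bar complex
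\[\bar K_q=\bigoplus_{\lambda_0\subseteq\dots\subseteq\lambda_q}\bar\y X_{\lambda_0}\]
has $H^{e+1}\Hom(\bar K,N)=0$ for negligible $N$. Take $N=\partial\bar K_{e+1}$. The cocycle $\partial\colon\bar K_{e+1}\to N$ is a coboundary, so $\partial=r\partial$ for some $r\colon\bar K_e\to N$. Lifting $r$ to $\bar K_{e+1}$, we obtain
\[\sigma\colon\bar K_e\longrightarrow\bar K_{e+1}\quad\text{with}\quad\partial\sigma\partial=\partial\ \text{ on }\bar K_{e+1}\,.\]
The map $\sigma$ is a column-finite matrix of classes of morphisms between the $X_\lambda$. By Lemma~\ref{lem:realise}, we may apply $\tau$ to its entries.

Let $T$ be an additive functor from marked representations to vector spaces which commutes with filtered colimits. For $S\subseteq\Omega$ put
\[K^T_q(S)=\bigoplus_{\lambda_0\subseteq\dots\subseteq\lambda_q\subseteq S'}T(M_{\lambda_0})\,.\]
This complex is a resolution of $T(M_{S'})$. The matrix $\tau\sigma$ defines a map $\sigma\colon K^T_e(\Omega)\to K^T_{e+1}(\Omega)$ with $\partial\sigma\partial=\partial$, natural in $T$.

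\emph{Step 2: closed sets.} For a finite $\lambda\subseteq\Omega$, countably many columns of $\sigma$ are indexed by chains of finite subsets of $\lambda'$. Let $\cl(\lambda)$ consist of the elements of $\Omega$ which occur in the row indices of the non-zero entries of these columns. If $S$ is closed, then $\sigma$ maps $K^T_e(S)$ into $K^T_{e+1}(S)$ for every $T$.

In case (a), let $C$ be a countable closed set and $L^T=K^T(\Omega)/K^T(C)$. In case (b), let $C=A\cap B$ and $L^T=K^T(\Omega)/(K^T(A)+K^T(B))$. Note that $K^T(A)\cap K^T(B)=K^T(C)$. The long exact sequence and the Mayer--Vietoris sequence give natural isomorphisms
\[H_e(L^T)\cong\begin{cases}\ker\bigl(T(M_{C'})\to T(M_{\Omega'})\bigr)&\text{in case (a),}\\ \ker\bigl(T(M_{C'})\to T(M_{A'})\oplus T(M_{B'})\bigr)&\text{in case (b).}\end{cases}\]
The map $\sigma$ descends to $L^T$. The operator $1-\partial\sigma$ on $L^T_e$ kills boundaries, and it changes every element by a boundary. It therefore induces an injection
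\begin{equation}\label{eq:inj}
H_e(L^T)\lhook\joinrel\longrightarrow L^T_e\,,
\end{equation}
natural in $T$. Its target is a direct sum of spaces $T(M_\lambda)$, with indexing set independent of $T$.

\emph{Step 3: the extra marks.} Let $\Phi=\Phi_\alpha$ in case (a) and $\Phi=\Phi_{A_0}+\Phi_{B_0}$ in case (b). Put $T(M)=M(c)/\Phi(M)$. For $i>m$, let $T_i(M)\subseteq T(M)$ be the image of $M^i(c)$. All these functors commute with filtered colimits.

The class $\bar x\in T(M_{C'})$ lies in the kernel above, and it lies in $T_i(M_{C'})$ for every $i>m$. Since $T_i$ is a subfunctor of $T$, it belongs to $H_e(L^{T_i})$. By naturality, its image under~\eqref{eq:inj} lies in the subspace $L^{T_i}_e$ of $L^T_e$ for every $i>m$. But for fixed $\lambda$ we have $M^i_\lambda=0$, hence $T_i(M_\lambda)=0$, for all large $i$. So this image is zero. Thus $\bar x=0$, which means that $x\in\Phi(M_C)$.
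\end{proof}

For the rest of the paper, write $(\mathrm R_0)$ for (Mor) and $(\mathrm R_1)$ for (Ob$'$).

\begin{cor}\label{cor:sep}
Let $(\Phi_\alpha)_{\alpha<\omega_{n+1}}$ be conditions at $c$ which involve only $M^0,\dots,M^m$. Suppose that for every $0<\delta<\omega_{n+1}$ there are a marked representation $W$ and an element
\[w\in\bigcap_{\alpha<\delta}\Phi_\alpha(W)\quad\text{with}\quad w\notin\sum_{\gamma\ge\delta}\Phi_\gamma(W)\,.\]
Then $(\mathrm R_n)$ fails.
\end{cor}

\begin{proof}
If $C\subseteq\delta$, there is a morphism $M_C\to W$ sending $x$ to $w$. Hence $x\notin\Phi_a(M_C)+\Phi_b(M_C)$ for all $a,b\ge\delta$. For $n=0$ this contradicts Proposition~\ref{prop:interp}\,(a), as countable subsets of $\omega_1$ are bounded.

For $n=1$, take $\cl$ as in Proposition~\ref{prop:interp}\,(b). There is an ordinal $b<\omega_2$ of cofinality $\omega_1$ such that $A=\{\alpha\mid\alpha<b\}$ is closed. Let $B$ be a countable closed set containing $b$. Then $C=A\cap B$ is contained in some $\delta$ with $0<\delta<b$. We get a contradiction by taking $A_0=\{\delta\}$ and $B_0=\{b\}$.
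\end{proof}

\subsection{The three bounds}\label{sec:bounds}

Automorphism groups require one more ingredient. Superscripts in the next lemma denote fixed vectors.

\begin{lemma}\label{lem:group}
Let $A$ and $B$ be subgroups of a group $G$, neither contained in the other. Put $C=A\cap B$ and $V=\Ft[G/C]$, and let $x\in V$ be the trivial coset. There are finite sets $A_0\subseteq A$ and $B_0\subseteq B$ with $x\notin V^{A_0}+V^{B_0}$.
\end{lemma}

\begin{proof}
Consider the bipartite graph with vertex set $G/A\sqcup G/B$ and edge set $G/C$, in which $gC$ joins $gA$ to $gB$.

\emph{Suppose that the graph contains a cycle.} As $G$ is transitive on edges, there is a cycle of distinct edges $g_0C,\dots,g_{2r-1}C$ with $g_0=g_{2r}=1$ and $g_{j+1}=g_jh_j$, where $h_j\in A$ for even $j$ and $h_j\in B$ for odd $j$. Let $A_0$ and $B_0$ consist of the $h_j$ with even and odd index, respectively. In $\Ft G$ we have
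\[\gamma:=\sum_{j=0}^{2r-1}g_j=\sum_{j\text{ even}}g_j(1+h_j)=\sum_{j\text{ odd}}g_j(1+h_j)\,.\]
So $\gamma$ annihilates $V^{A_0}+V^{B_0}$, whereas $\gamma x\ne0$.

\emph{Suppose that the graph is a forest.} Choose $a\in A\setminus C$ and $b\in B\setminus C$. Assume that $x=y+z$ with $ay=y$ and $bz=z$. The tree containing the edge $x$ is invariant under $a$ and $b$. The supports of $y$ and $z$ in this tree are finite and differ exactly by $x$. Let $S$ be their intersection. It contains $ax$ or $bx$, so we can pick $e\in S$ at maximal distance from $x$. By symmetry, suppose that the path from the vertex $A$ to $e$ begins with $x$. The path from $A$ to $ae$ has the same length and begins with $ax\ne x$. Thus $ae$ is further from $x$ than $e$ is. It lies in the support of $y$, hence in $S$, a contradiction. So $A_0=\{a\}$ and $B_0=\{b\}$ will do.
\end{proof}

\begin{thm}\label{thm:nec}
If $(\mathrm R_n)$ holds, then so do statements \textup{(i)}, \textup{(ii)} and \textup{(iii)} of Theorem~\ref{C}.
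\end{thm}

\begin{proof}
(i) Let $\Omega=G=\Aut(c)$, and let $\Phi_g$ be the condition $gx=x$. For a subgroup $C\subseteq G$ we have $M_C(c)=\Ft[\End(c)/C]$. As a $G$-module, this has $\Ft[G/C]$ as a direct summand, and $x$ is the trivial coset in it.

For $n=0$, take $C$ as in Proposition~\ref{prop:interp}\,(a). We may enlarge it to a countable subgroup. Then every $g\in G$ fixes the trivial coset, so $G=C$.

For $n=1$, take $\cl$ as in Proposition~\ref{prop:interp}\,(b). After enlarging $\cl$, we may assume that closed sets are subgroups. Suppose that $|G|>\aleph_1$. Choose a closed $A$ of cardinality $\aleph_1$, and a countable closed $B$ containing an element outside $A$. Neither is contained in the other, and Lemma~\ref{lem:group} contradicts the interpolation property.

(ii) Suppose that $|\D(c,d)|>\aleph_n$. By (i), $c$ and $d$ are not isomorphic. As their endomorphisms are invertible, there is no morphism $d\to c$. By (i) again, there are $f_\alpha\in\D(c,d)$, for $\alpha<\omega_{n+1}$, with pairwise distinct double cosets $\Aut(d)f_\alpha\Aut(c)$. Let $\Phi_\alpha$ be the condition $f_\alpha x=0$.

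Given $\delta$, let $W$ be the quotient of $\Ft[\D(c,-)]$ by the subfunctor generated by the $f_\alpha$ with $\alpha<\delta$, and let $w=\mathrm{id}_c$. Then $W(c)$ has the basis $\Aut(c)$, and $W(d)$ has as basis the morphisms outside $\bigcup_{\alpha<\delta}\Aut(d)f_\alpha$. For $\gamma\ge\delta$, the map $f_\gamma$ sends basis elements to basis elements. So all elements of $\Phi_\gamma(W)$ have coefficient sum zero, while $w$ does not. This contradicts Corollary~\ref{cor:sep}.

(iii) Suppose that $(d_{\alpha,1},\dots,d_{\alpha,m})_{\alpha<\omega_{n+1}}$ is a bad sequence in the component of an object $c$. Choose a zig-zag of morphisms from $c$ to each $d_{\alpha,j}$. Besides $x$, the condition $\Phi_\alpha$ has a variable $y$ at the common starting point $c$ of the $m$ zig-zags belonging to $\alpha$, and one variable at each of their other vertices. Its relations say the following:
\begin{itemize}
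\item Each morphism of a zig-zag sends the variable at its source to the variable at its target.
\item The variable at the end of the $j$-th zig-zag lies in $M^j$.
\item $x-y\in M^0$.
\end{itemize}
Given $\delta>0$, let $W$ be the constant functor whose value has a basis $(v_\alpha)_{\alpha<\delta}$. Let $W^0$ consist of the vectors with coefficient sum zero. For $1\le j\le m$, let $W^j(d)$ be spanned by the $v_\alpha$ with $d_{\alpha,j}\le d$. Put $w=v_0$.

For $\alpha<\delta$, giving all variables other than $x$ the value $v_\alpha$ shows that $w\in\Phi_\alpha(W)$. For $\gamma\ge\delta$, any solution of $\Phi_\gamma$ has $y\in\bigcap_jW^j(d_{\gamma,j})$. This space is zero because the sequence is bad. Hence $\Phi_\gamma(W)=W^0(c)$, which does not contain $w$. Again this contradicts Corollary~\ref{cor:sep}.
\end{proof}

\section{Applications}\label{sec:appl}

Subsection~\ref{sec:exact} lists cases in which our sufficient and necessary conditions meet. Subsection~\ref{sec:equiv} constructs the equivariant homology theory of Theorem~\ref{D}.

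\subsection{Groups, posets and EI categories}\label{sec:exact}

\begin{cor}\label{cor:groups}
Let $\D=\Or(G,\F)$ with $|\F|\le\max(|G|,\aleph_0)$. Then \textup{(Mor)} holds if and only if $G$ is countable. Each of \textup{(Ob)} and \textup{(Ob$'$)} holds if and only if $|G|\le\aleph_1$.
\end{cor}

\begin{proof}
If $|G|\le\aleph_n$, then $\D$ has at most $\aleph_n$ morphisms, and Lemma~\ref{lem:examples} and Theorem~\ref{thm:suff} apply. Conversely, $\Aut(G/1)\cong G$, so Theorem~\ref{thm:nec}\,(i) applies.
\end{proof}

\begin{cor}\label{cor:exact}
In each of the following two cases, \textup{(Mor)} is equivalent to $\aleph_0$-narrowness of $\D$, and \textup{(Ob)} to $\aleph_1$-narrowness.

\textup{(a)} $\D$ is a poset. Here $\D$ is $\aleph_n$-narrow if and only if no finite power of a component contains a bad sequence of length $\omega_{n+1}$.

\textup{(b)} $\D$ is an EI category whose poset of isomorphism classes is a countable union of antichains, for instance a groupoid. Here $\D$ is $\aleph_n$-narrow if and only if each component is equivalent to a category with at most $\aleph_n$ morphisms.
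\end{cor}

\begin{proof}
By Lemma~\ref{lem:examples} and Theorem~\ref{thm:suff}, the explicit conditions imply narrowness, and narrowness implies representability. It remains to deduce the explicit conditions from $(\mathrm R_n)$. In (a) this is Theorem~\ref{thm:nec}\,(iii). In (b), part (iii) shows that an antichain in a component has at most $\aleph_n$ elements. So each component has at most $\aleph_n$ isomorphism classes, and part (ii) bounds the morphism sets.
\end{proof}

Thus for connected categories as in (b), Lackmann's hypothesis is necessary for his conclusion, up to equivalence of categories.

\begin{exam}
Every infinite sequence in a finite power of an ordinal $\lambda$ has a non-decreasing subsequence. So (Ob) and (Mor) hold for $\C=\lambda^{\op}$, however large $\lambda$ is. In contrast, (Mor) fails for $\C=\omega_1$ and (Ob) fails for $\C=\omega_2$. For $\C=(\mathbb R,\le)$, the pairs $(t,-t)$ form an antichain in $\mathbb R^2$. Hence (Mor) fails, and (Ob) is equivalent to the continuum hypothesis.
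\end{exam}

\begin{exam}
Let $G$ be $\mathbb Q$ or the free group on $a$ and $b$, and let $\F$ be the family of all subgroups. Then (Mor) fails, and (Ob) is equivalent to the continuum hypothesis. Indeed, $\Or(G)$ is connected and has $2^{\aleph_0}$ morphisms. By Theorems~\ref{thm:suff} and~\ref{thm:nec}\,(iii), it suffices to find $2^{\aleph_0}$ subgroups none of which is subconjugate to another.

In $\mathbb Q$, take the groups $\mathbb Z[1/p\mid p\in S]$, where $S$ runs through $2^{\aleph_0}$ pairwise incomparable sets of primes. In the free group, take $H_S=\langle b^iab^{-i}\mid i\in S\rangle$, where $S$ runs through $2^{\aleph_0}$ pairwise incomparable infinite sets of powers of $2$. If $H_S$ is subconjugate to $H_{S'}$, then abelianising the normal closure of $a$ gives $S+k\subseteq S'$ for some $k\in\mathbb Z$. This forces $k=0$ and $S=S'$.
\end{exam}

\subsection{Equivariant homology theories}\label{sec:equiv}

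An equivariant homology theory assigns to each group $G$ a homology theory $\mathcal H^G_\ast$ on $G$-CW-pairs. For a homomorphism $\alpha\colon G\to G'$ it provides natural induction maps
\[\mathcal H^G_\ast(X,X')\longrightarrow\mathcal H^{G'}_\ast\bigl(G'\times_\alpha(X,X')\bigr)\,.\]
These are compatible with boundary maps, composition and conjugation, and they are bijective if $\ker\alpha$ acts freely on $X$. In \cite[Sec.~6]{LR} they are only required to exist in the latter case, while \cite[Sec.~1]{BEL} asks for all of them. Our example satisfies both definitions.

\begin{thm}\label{thm:equiv}
There are an equivariant homology theory $\mathcal H^?_\ast$ and a group $G$ with $|G|=\aleph_2$ such that $\mathcal H^G_\ast$ is not represented by an $\Or(G)$-spectrum.
\end{thm}

\begin{proof}
Let $\Gamma$ be a group of cardinality $\aleph_2$. By Corollary~\ref{cor:groups}, there is a homology theory $k_\ast$ on free $\Gamma$-CW-complexes which is not a retract of a representable one. We use its unreduced form. Let $L$ be the restricted direct product of copies of the symmetric group $S_3$ indexed by $\Gamma$, with $\Gamma$ permuting the factors.

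For a group $G$ and a $G$-CW-complex $X$, put
\[\Psi_G(X)=E\Gamma\times\Bigl(EG\times_G\coprod_{\phi\in\Hom(L,G)}X^{\phi(L)}\Bigr)\,.\]
Here $EG$ is the functorial bar construction, and $g\in G$ acts by $(\phi,x)\mapsto(c_g\phi,gx)$, with $c_g$ denoting conjugation. The group $\Gamma$ acts on $E\Gamma$ and, through its action on $L$, on the homomorphisms $\phi$. Thus $\Psi_G(X)$ is a free $\Gamma$-CW-complex. The functor $\Psi_G$ preserves homotopies, disjoint unions, subcomplexes and gluing along subcomplexes. So
\[\mathcal H^G_\ast(X,X')=k_\ast(\Psi_GX,\Psi_GX')\]
is a $G$-homology theory.

A homomorphism $\alpha\colon G\to G'$ induces a $\Gamma$-map $\Psi_G(X)\to\Psi_{G'}(G'\times_\alpha X)$, by means of $E\alpha$ and $(\phi,x)\mapsto(\alpha\phi,[1,x])$. The resulting induction maps are compatible with boundary maps and composition. For $\alpha=c_g$, identify $G\times_\alpha X$ with $X$ by $[1,x]\mapsto gx$. The induction map is then induced by the self-map $e\mapsto g^{-1}Ec_g(e)$ of $EG$. This map is $G$-equivariant, hence $G$-homotopic to the identity, which is the conjugation axiom.

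On an orbit, $\Psi_G(G/K)$ is non-equivariantly equivalent to $EK\times_K\Hom(L,K)$. If $K\cap\ker\alpha=1$, the map induced by $\alpha$ is therefore a weak equivalence of free $\Gamma$-CW-complexes, and so a $\Gamma$-homotopy equivalence. Induction over the skeleta shows that the induction map is bijective whenever $\ker\alpha$ acts freely. Hence $\mathcal H^?_\ast$ is an equivariant homology theory.

Now take $G=L\rtimes\Gamma$, and regard a free $\Gamma$-CW-complex $Y$ as a $G$-space. The centraliser of $L$ in $G$ is trivial. So the conjugates of the inclusion $\iota\colon L\to G$ form a free $G$-orbit in $\Hom(L,G)$, and this orbit is $\Gamma$-invariant. The corresponding summand of $\Psi_G(Y)$ is $E\Gamma\times EG\times Y$ with the diagonal $\Gamma$-action. Its projection to $Y$ is a natural $\Gamma$-homotopy equivalence. Thus $k_\ast$ is a retract of the homology theory $Y\mapsto\mathcal H^G_\ast(Y)$.

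If $\mathcal H^G_\ast$ were represented by an $\Or(G)$-spectrum $E$, this theory would be $Y\mapsto\pi_\ast(Y_+\wedge_\Gamma E(G/L))$. This contradicts the choice of $k_\ast$.
\end{proof}

\end{document}
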